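\documentclass[preprint,aps,amsmath,amssymb,nofootinbib]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\HPL}{\mathrm{Hom}_{\mathrm{PL}}}
\newcommand{\Hd}{\mathcal{H}_{\mathrm{diff}}}
\newcommand{\Hk}{\mathcal{H}_{\mathrm{kin}_C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\pf}{\noindent Proof -- }

\begin{document}

\title{Diffeomorphism Invariant Quantum Gauge Theories\\
and the Piecewise Linear Structure of Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The combinatorial and piecewise linear (PL) models of diffeomorphism invariant
quantum gauge theory are built on a triangulation of space. In at most three
dimensions the physical theory is known not to depend on it. We determine the
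dependence in all higher dimensions. A complete invariant of the model is the
fundamental group $\pi$ of space together with the subgroup of $\Out(\pi)$
realized by the homeomorphisms that are averaged over. When these invariants
agree, the combinatorial models are equivalent already at the kinematical
level. When they differ, no unitary map of physical states preserves the
superselection sectors and the operators that recolor and erase edges.
Background independence follows in every dimension if space is simply
connected, or if only homeomorphisms isotopic to the identity are gauge. For
the full PL homeomorphism group it fails in every dimension above three. A
topological manifold of dimension at least five carries finitely many
inequivalent models, and the five-torus carries exactly three. We construct a
four-manifold that carries {\em infinitely many}.
\end{abstract}

\maketitle

\section{Introduction}

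The loop representation turned the diffeomorphism constraint of gauge theory
into a problem about knots \cite{RS}. A rigorous solution was given by
averaging spin network states over the diffeomorphisms of an analytic manifold
\cite{ALMMT}. The resulting states carry continuous labels at vertices of high
valence \cite{GR}, and their Hilbert space is not separable.

In 1997 Zapata replaced the analytic manifold by a piecewise linear (PL) one,
and also by the sequence of barycentric subdivisions of a simplicial complex
\cite{Z1}. He showed that the two models have the same separable space of
physical states, with unitarily equivalent representations of the observables.
He also showed that the outcome does not depend on the triangulation if space
has dimension $d\le 3$. Enlarged diffeomorphism groups were then used to obtain
separability in the analytic and smooth settings \cite{Z2,FR}. Engle extended
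the equivalence between the PL and analytic models to the dynamics, for the
space $\mathbb{R}^3$ \cite{Engle}.

The independence theorem of \cite{Z1} rests on the uniqueness of PL structures
in low dimensions \cite{Moise}, and Engle's comparison rests on a
Hauptvermutung for three-complexes. Neither tool exists above dimension three.
Yet loop quantization is available in every dimension \cite{BTT}, and it has
long been suggested that quantum gravity should be sensitive to exotic
structures \cite{exotic}. We may therefore ask how much of the triangulation
the physical states remember when $d\ge4$.

This article gives the complete answer. Let $\pi$ be the fundamental group of
space, and let $\Lambda\subset\Out(\pi)$ consist of the outer automorphisms
induced by the homeomorphisms that are treated as gauge. We prove that two
models of dimension at least four are equivalent if and only if their pairs
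$(\pi,\Lambda)$ are isomorphic. Neither the spaces nor their dimensions have to
agree.

The word ``equivalent'' needs care, because any two separable Hilbert spaces of
infinite dimension are isomorphic. We use two notions. The stronger one
identifies the kinematical Hilbert spaces, the holonomy and momentum operators,
and the averaging maps. It is more than is asserted in \cite{Z1}, where only
the physical levels are compared. The weaker one asks for a unitary map of
physical states that preserves the superselection sectors and one explicit
family of operators. The maps constructed in \cite{Z1} are of this kind. We
show that the two notions coincide.

Background independence is thereby reduced to the question of whether $\Lambda$
depends on the PL structure. It does not if space is simply connected, or if
only the homeomorphisms isotopic to the identity are gauge. For the full group,
which is the one used in \cite{Z1}, the number of inequivalent models on one
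topological manifold is one for $d\le3$, is finite but can exceed one for every
$d\ge5$, and can be infinite for $d=4$.

Several ingredients are classical. Graphs do not knot when $d\ge4$, and the
examples for $d\ge5$ are the fake tori of Hsiang, Shaneson and Wall
\cite{tori}. The loss of outer automorphisms under a change of smooth structure
has been studied in high dimensions in \cite{BT,BKKT}. Our four-manifolds are
assembled from Gompf's symplectic sums \cite{Gompf} and the knot surgery of
Fintushel and Stern \cite{FS}. To our knowledge the classification of the
models is new, and so is the existence of infinitely many smooth structures on
one four-manifold with pairwise non-isomorphic pairs $(\pi,\Lambda)$.

Section~\ref{review} recalls the models. Section~\ref{kin} constructs the
kinematical equivalences. In section~\ref{phys} we recover $(\pi,\Lambda)$ from
the physical states and obtain the classification. Section~\ref{change} applies
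it to different PL structures on one manifold, and the last section compares
the results with earlier work. The four-manifolds are constructed in the
appendix.

\section{From Simplicial Complexes to s-Knot States: A Review}
\label{review}

Throughout, $G$ is a fixed non-trivial compact connected Lie group, and space
is a closed connected PL manifold $\Sigma=|K|$ of dimension $d$. A {\em PL
graph} is a finite set of PL arcs, its edges, that meet only at their end
points, its vertices. We write $\delta\ge\gamma$ if every edge of $\gamma$ is a
composition of edges of $\delta$. A graph is {\em combinatorial} if its edges
are subcomplexes of some barycentric subdivision $Sd^n(K)$. The vertices and
edges of such graphs are the combinatorial points and edges.

A connection on a graph is an element of $G$ for each edge. The projective
limit over all combinatorial graphs is the space $\overline{\mathcal A}_C$, and
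the Haar measures define a measure $\mu_0$ on it. The kinematical Hilbert space
of the combinatorial model is $\Hk=L^2(\overline{\mathcal A}_C,\mu_0)$.
Functions of holonomies act on it by multiplication. The momentum operators
$X_{v,e}$ act as invariant vector fields on the holonomy of an edge $e$ at its
end point $v$ \cite{Z1}.

Gauge invariant states do not notice bivalent vertices, so in describing them
we regard a graph as a one-dimensional polyhedron without isolated points. For
an abstract finite graph $\Theta$, let $C(\Theta)$ be the span of the gauge
invariant spin networks on $\Theta$, with trivial colors allowed. Let
$C^\circ(\Theta)$ be the span of those whose edges all have non-trivial colors.
Isotopic homeomorphisms of $\Theta$ act in the same way on $C(\Theta)$, and
their isotopy classes form a finite group $\Aut(\Theta)$. The span of all spin
network states of the PL model is the orthogonal sum
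\begin{equation}
\F=\bigoplus_\gamma C^\circ(\gamma)
\end{equation}
over the PL graphs $\gamma\subset\Sigma$. The empty graph contributes the
constant state $1$. A PL embedding $\iota:\Theta\to\Sigma$ induces a map
$\iota_*:C(\Theta)\to\F$.

Let $\HPL(\Sigma)$ be the group of homeomorphisms that are simplicial for
suitable subdivisions, and let $\HPL^0(\Sigma)$ be the subgroup of those PL
isotopic to the identity. We take as ``diffeomorphisms'' the elements of any
group $D$ with
\begin{equation}
\HPL^0(\Sigma)\subset D\subset\HPL(\Sigma).
\end{equation}
A {\em model} is a pair $(K,D)$, and the $D$-orbits of graphs are its
knot-classes. For $f\in C^\circ(\gamma)$ and $g\in C^\circ(\delta)$, group
averaging gives the product
\begin{equation}\label{avg}
(f,g)=\sum_{[j]}\langle j_*f,g\rangle ,
\end{equation}
where $[j]$ runs over the isotopy classes of homeomorphisms $\gamma\to\delta$
that are induced by elements of $D$. For $\delta=\gamma$ these classes form a
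subgroup $\mathrm{GS}(\gamma)$ of $\Aut(\gamma)$.

The null space of (\ref{avg}) is spanned by the differences $h_*f-f$ with
$h\in D$. Indeed, these differences are null. Modulo them, the part of a vector
that lies over the knot-class of $\gamma$ can be moved into $C^\circ(\gamma)$
and averaged over $\mathrm{GS}(\gamma)$. On the averaged vectors (\ref{avg}) is
a positive multiple of the kinematical product.

Let $\eta:\F\to\F_{\rm diff}$ be the quotient by the null space.\footnote{In
\cite{Z1} the map $\eta$ is antilinear and takes values in a dual space, which
amounts to a complex conjugation. We have also set the normalization parameters
$a([\gamma])$ of that article equal to one.} The images of spin networks are
the s-knot states, and the completion of $\F_{\rm diff}$ is the physical
Hilbert space $\Hd$. The non-zero subspaces $\eta(C^\circ(\gamma))$ depend only
on the knot-class of $\gamma$ and are mutually orthogonal. We call them {\em
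sectors}; they are the superselection sectors of the strong observables
\cite{ALMMT}. Every knot-class contains a combinatorial graph (see \cite{Z1},
or lemma~\ref{comb} below), so the combinatorial and PL models have the same
$\Hd$.

Finally, we attach to a model the pair
\begin{equation}
\pi=\pi_1(\Sigma),\qquad
\Lambda=\mathrm{image}\,\bigl(D\to\Out(\pi)\bigr).
\end{equation}
Two pairs are {\em isomorphic} if some isomorphism $\pi\to\pi'$ carries
$\Lambda$ onto $\Lambda'$. The preimage of $\Lambda$ in $\Aut(\pi)$ is denoted
by $\tilde\Lambda$. Primes will always refer to a second model $(K',D')$.

\section{The combinatorial category above three dimensions}
\label{kin}

We first describe the knot-classes of graphs for $d\ge4$. Then we use the
description to match the combinatorial graphs of two complexes, a finite number
of edges at a time.

\subsection{Knot-classes of graphs}

We need to make a graph combinatorial without disturbing a part that is already
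combinatorial. The following is a relative form of lemma 5 of \cite{Z1}.

\begin{lemma}\label{comb}
Let $\gamma$ be a combinatorial graph, possibly empty, and let
$\delta\ge\gamma$ be a PL graph. There is $h\in\HPL^0(\Sigma)$ that preserves
every vertex and oriented edge of $\gamma$ and makes $h(\delta)$ combinatorial.
\end{lemma}
\pf Replace $K$ by a barycentric subdivision in which the edges of $\gamma$ are
subcomplexes. Triangulate $\delta$ so that its vertices are vertices of the
triangulation. A derived subdivision is formed like the barycentric one, but
with an arbitrary interior point of each simplex. By \cite[Ch.~1, Lemma
4]{Zeeman}, any finite complex contained in $|K|$ has a subdivision that is a
subcomplex of some $r$-fold derived subdivision $K^{(r)}$. Apply this to
$\delta$. Sending the chosen points to the barycenters defines a simplicial
isomorphism $h:K^{(r)}\to Sd^r(K)$ that maps each simplex of $K$ onto itself.
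Alexander's trick, applied to one skeleton after another, gives a PL isotopy
from $h$ to the identity. $\Box$

Let $B$ be an Eilenberg--MacLane space $K(\pi,1)$, and let $\kappa:\Sigma\to B$
induce the identity on $\pi$. The group $\Out(\pi)$ is the group of homotopy
classes of self-equivalences of $B$. Hence it acts on the set $[\Theta,B]$ of
homotopy classes of maps, for every graph $\Theta$.

\begin{lemma}\label{unknot}
Let $d\ge4$, and let $\Theta$ be a finite graph.
\begin{enumerate}
\item[(i)] Let $g:\Theta\to B$ be a map and $\iota_0$ a PL embedding of a
subgraph $\Theta_0$ with $\kappa\iota_0\simeq g|_{\Theta_0}$. Then $\iota_0$
extends to a PL embedding $\iota:\Theta\to\Sigma$ with $\kappa\iota\simeq g$.
\item[(ii)] Two PL embeddings of $\Theta$ satisfy $\iota_2=h\iota_1$ for some
$h\in D$ if and only if $[\kappa\iota_2]\in\Lambda\cdot[\kappa\iota_1]$.
\end{enumerate}
\end{lemma}
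\pf (i) By homotopy extension we may assume that
$g|_{\Theta_0}=\kappa\iota_0$. Since $\kappa$ is an isomorphism on fundamental
groups, $g$ lifts to $\Sigma$ up to a homotopy fixed on $\Theta_0$. General
position turns the lift into an embedding without changing it on $\Theta_0$
\cite[Ch.~5]{RoSa}.

(ii) The condition is clearly necessary. If it holds, choose $h\in D$ with
$\kappa\iota_2\simeq\kappa h\iota_1$. As $\Theta$ is one-dimensional, it
follows that $\iota_2\simeq h\iota_1$. Because $2\cdot2<d+1$, general position
makes this homotopy a PL embedding $\Theta\times I\to\Sigma\times I$, that is,
a concordance. Concordant PL embeddings of a compact polyhedron in codimension
at least three are PL ambient isotopic \cite{Hudson}. Thus
$\iota_2=h_0h\iota_1$ with $h_0\in\HPL^0(\Sigma)\subset D$. $\Box$

Write $\X(\Theta)$ for the set of PL embeddings of $\Theta$ modulo $D$. For
connected $\Theta$ the lemma gives
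\begin{equation}\label{X}
\X(\Theta)=\mathrm{Hom}(\pi_1\Theta,\pi)/\tilde\Lambda .
\end{equation}

\subsection{Matching two complexes}

A {\em kinematical equivalence} $\Phi$ between two models consists of a
bijection of their combinatorial points and a bijection of their oriented
combinatorial edges, subject to two conditions.
\begin{itemize}
\item $\Phi$ and $\Phi^{-1}$ respect end points, inversion and composition, and
send graphs to graphs. Thus every graph $\gamma$ comes with an isotopy class of
homeomorphisms $\Phi_\gamma:\gamma\to\Phi\gamma$.
\item An isotopy class of homeomorphisms $j:\gamma\to\delta$ is induced by $D$
if and only if $\Phi_\delta\,j\,\Phi_\gamma^{-1}$ is induced by $D'$.
\end{itemize}

By the first condition, $\Phi$ identifies the two projective families of
lattice gauge theories, together with their Haar measures. It therefore defines
a unitary map $V:\Hk\to\Hk'$. This map sends each function of holonomies to the
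same function of the corresponding holonomies, sends $X_{v,e}$ to
$X_{\Phi v,\Phi e}$, and intertwines the gauge transformations. By the second
condition, $V$ preserves the product (\ref{avg}) and descends to a unitary map
$\Hd\to\Hd'$. The algebra of physical operators of \cite{Z1} is defined in
terms of cylindrical functions, kinematical adjoints and $\eta$. Hence $V$
identifies these algebras and their representations as well.

\begin{theorem}\label{kinthm}
Two models of dimensions $d,d'\ge4$ with isomorphic pairs $(\pi,\Lambda)$ are
kinematically equivalent.
\end{theorem}
\pf We use the back-and-forth method of Cantor and Fra\"{\i}ss\'e
\cite{Hodges}. Identify the two pairs, so that we have maps
$\kappa:\Sigma\to B$ and $\kappa':\Sigma'\to B$. A {\em matching} is a PL
homeomorphism $f:\gamma\to\gamma'$ between combinatorial graphs of $K$ and $K'$
that maps vertices onto vertices and satisfies
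$\kappa'f\simeq\kappa|_\gamma$.

Given a matching $f$ and a combinatorial graph $\delta\ge\gamma$,
lemma~\ref{unknot}(i) extends $f$ to a PL embedding $\iota:\delta\to\Sigma'$
with $\kappa'\iota\simeq\kappa|_\delta$. Lemma~\ref{comb} gives
$h\in\HPL^0(\Sigma')$ that preserves the vertices and oriented edges of
$\gamma'$ and makes $h\iota(\delta)$ combinatorial. Then $h\iota$ is a matching
defined on $\delta$, and it agrees with $f$ on the vertices and oriented edges
of $\gamma$. The same construction applies to $f^{-1}$.

Start with the empty matching. Extend it alternately so that its domain refines
the one-skeleton of $Sd^n(K)$ and its range refines that of $Sd^n(K')$, for
$n=0,1,2,\dots$. We get compatible matchings $f_i:\gamma_i\to\gamma_i'$. Every
combinatorial graph of $K$ is refined by some $\gamma_i$, and every one of $K'$
by some $\gamma_i'$. So the $f_i$ define bijections $\Phi$ that satisfy the
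first condition.

For the second condition, let $j:\gamma\to\delta$ with
$\gamma,\delta\le\gamma_i$. By lemma~\ref{unknot}(ii), $j$ is induced by $D$
exactly when $[\kappa j]\in\Lambda\cdot[\kappa|_\gamma]$. Likewise
$f_ijf_i^{-1}$ is induced by $D'$ exactly when
$[\kappa'f_ij]\in\Lambda\cdot[\kappa'f_i|_\gamma]$. These two statements are
the same, because $\kappa'f_i\simeq\kappa|_{\gamma_i}$. $\Box$

\section{Physical observables and equivalence of models}
\label{phys}

In this section we prove the converse of theorem~\ref{kinthm}, under a
hypothesis that involves only physical states. We begin with operators whose
labels make no reference to space, so that they can be compared between any two
models.

\subsection{Operators common to all models}

Take an abstract graph $\Theta$ and states $\sigma\in C^\circ(\Theta)$ and
$\rho\in C(\Theta)$. Define
\begin{equation}\label{R}
R_{\rho\sigma}f=\sum_{[\iota]}\langle\iota_*\sigma,f\rangle\,\iota_*\rho ,
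\qquad f\in\F .
\end{equation}
The sum is over the PL embeddings of $\Theta$, modulo homeomorphisms of
$\Theta$ isotopic to the identity. For $f\in C^\circ(\gamma)$ only embeddings
onto $\gamma$ contribute, so the sum is finite. The operator commutes with $D$
and therefore descends to $\F_{\rm diff}$.

In words, $R_{\rho\sigma}$ looks for the spin network $\sigma$ and recolors it
as $\rho$. If $\rho\in C^\circ(\Theta)$, it is a bounded operator that
preserves graphs. If $\rho$ has trivial colors, it erases the corresponding
edges, and we regard it as an operator with dense domain $\F_{\rm diff}$.

A {\em physical equivalence} between two models is a unitary map
$W:\Hd\to\Hd'$ that sends $\F_{\rm diff}$ onto $\F'_{\rm diff}$, sends sectors
onto sectors, and satisfies $WR_{\rho\sigma}=R_{\rho\sigma}W$ for all labels. A
PL homeomorphism $\Sigma\to\Sigma'$ that conjugates $D$ to $D'$ induces one.
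This is how the equivalences of \cite{Z1} between different PL structures
arise. A kinematical equivalence also induces one, since it preserves the
abstract shape and colors of every spin network and the inclusions between
graphs.

\subsection{Recovering the fundamental group and its automorphisms}

Symmetries of graphs would complicate the argument, so we avoid them. Call
$\Theta$ {\em rigid} if it is a 3-connected simplicial graph with no
non-trivial automorphism. Its vertices have valence at least three, so
$\Aut(\Theta)$ is trivial.

\begin{lemma}\label{rigid}
Every finite graph embeds in a rigid graph. If $\Theta$ is rigid, then
$C^\circ(\Theta)\ne0$.
\end{lemma}
\pf Subdivide the given graph to make it simplicial. Consider a random graph on
$N$ vertices with edge probability $1/2$. With probability tending to one as
$N\to\infty$, it contains the given graph, is 3-connected, and has no
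non-trivial automorphism \cite{random}. This proves the first claim.

A connected graph without bridges has an orientation in which every edge lies
on a directed cycle \cite{Robbins}. Adding such cycles, we obtain integers
$m_e>0$ whose incoming and outgoing sums agree at each vertex. Choose a
dominant weight $\lambda\ne0$ of $G$, and color $e$ by the irreducible
representation of highest weight $m_e\lambda$. At a vertex where both sums
equal $m$, the representation of highest weight $m\lambda$ occurs in the
incoming and in the outgoing tensor product. Hence every vertex has a non-zero
intertwiner. $\Box$

For the rest of this subsection $d,d'\ge4$ and $W$ is a physical equivalence.
For an embedding $\iota$ of $\Theta$ put
$\ell_\iota=\eta\,\iota_*:C(\Theta)\to\F_{\rm diff}$. This map depends only on
the class of $\iota$ in $\X(\Theta)$, which we also denote by $\iota$.

\begin{lemma}\label{beta}
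After $W$ is multiplied by a phase, there are bijections
$\beta:\X(\Theta)\to\X'(\Theta)$, one for each rigid $\Theta$, such that
\begin{equation}\label{Wl}
W\ell_\iota=\ell'_{\beta\iota}.
\end{equation}
For every PL embedding $j:\Theta\to\Theta^+$ of rigid graphs and every
$\iota\in\X(\Theta^+)$, they satisfy $\beta(\iota j)=(\beta\iota)j$.
\end{lemma}
\pf Fix a unit vector $\sigma\in C^\circ(\Theta)$. As $\Aut(\Theta)$ is
trivial, the knot-classes of graphs homeomorphic to $\Theta$ correspond to the
elements of $\X(\Theta)$, and
\begin{equation}\label{Rl}
R_{\rho\sigma}\,\ell_\iota(\sigma)=\ell_\iota(\rho).
\end{equation}
The range of $R_{\sigma\sigma}$ meets the sector of $\iota(\Theta)$ in the line
spanned by $\ell_\iota(\sigma)$. It meets the sectors of other shapes only in
zero. Since $W$ preserves this range and permutes sectors, there is a bijection
$\beta$ with $W\ell_\iota(\sigma)=z_\iota\,\ell'_{\beta\iota}(\sigma)$, where
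the $z_\iota$ are phases.

Applying $R_{1\sigma}$ gives $W\eta(1)=z_\iota\,\eta'(1)$. So $z_\iota$ depends
on neither $\iota$ nor $\Theta$, and we can make it equal to one. Applying
$R_{\rho\sigma}$ now gives (\ref{Wl}).

Finally, $\ell_{\iota j}=\ell_\iota\,j_*$, so (\ref{Wl}) implies
$\ell'_{\beta(\iota j)}=\ell'_{(\beta\iota)j}$. An element $\iota'$ of
$\X'(\Theta)$ is determined by the sector that contains
$\ell'_{\iota'}(\sigma)$, and the last claim follows. $\Box$

Let $N(\iota)$ be the kernel of the homomorphism $\pi_1\Theta\to\pi$ induced by
$\iota$. It depends only on the class of $\iota$. The main step is to show that
$W$ recognizes contractible loops.

\begin{lemma}\label{kernel}
For rigid $\Theta$ and $\iota\in\X(\Theta)$, we have $N(\beta\iota)=N(\iota)$.
\end{lemma}
\pf Let $c\subset\Theta$ be an embedded circle. Let $\sigma_c$ be the real part
of a non-trivial irreducible character of the holonomy around $c$. This
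function is not zero and does not depend on the orientation of $c$. So
$\ell_\iota(\sigma_c)$ is a non-zero vector in the sector of the loop
$\iota(c)$. By lemmas~\ref{unknot} and~\ref{rigid}, every embedded loop arises
in this way. Hence (\ref{Wl}) shows that $W$ induces a bijection between the
knot-classes of loops of the two models, and that it sends the class of
$\iota(c)$ to that of $(\beta\iota)(c)$.

Consider the following property of a knot-class $\lambda$ of loops.
\begin{quote}
Let $x,y,z$ be arcs in a rigid graph that have the same two end points and are
otherwise disjoint. For every embedding $\iota$ with
$\iota(x\cup y)\in\lambda$, the loops $\iota(x\cup z)$ and $\iota(y\cup z)$ lie
in the same knot-class.
\end{quote}
The contractible loops form one knot-class. It has the property, because in
that case $\iota(x)$ and $\iota(y)$ are homotopic relative to their end points.
No other class has it. To see this, cut a non-contractible loop into arcs $x$
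and $y$, add an arc $z$ homotopic to $x$, and enlarge the result to a rigid
graph. Then $x\cup z$ is contractible and $y\cup z$ is not. The property is
stated in terms that $\beta$ preserves. Therefore $\iota(c)$ is contractible if
and only if $(\beta\iota)(c)$ is.

Now triangulate $\Sigma$ so that $\iota(\Theta)$ lies in the one-skeleton.
Enlarge this skeleton to an embedded rigid graph $\iota^+:\Theta^+\to\Sigma$.
In $\pi_1\Theta^+$, every element of $N(\iota)$ is a product of conjugates of
boundaries of triangles. These boundaries are embedded circles that are
contractible under $\iota^+$, and hence also under $\beta\iota^+$. By
lemma~\ref{beta}, $\beta\iota^+$ restricts to $\beta\iota$. Thus
$N(\iota)\subset N(\beta\iota)$. The same argument for $W^{-1}$ gives the
opposite inclusion. $\Box$

We can now state the classification.

\begin{theorem}\label{main}
For two models of dimensions $d,d'\ge4$, the following are equivalent.
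\begin{enumerate}
\item[(a)] The pairs $(\pi,\Lambda)$ and $(\pi',\Lambda')$ are isomorphic.
\item[(b)] The models are kinematically equivalent.
\item[(c)] The models are physically equivalent.
\end{enumerate}
\end{theorem}
\pf It remains to show that (c) implies (a). We use (\ref{X}), and write
$\iota_\#$ for a homomorphism of fundamental groups that represents $\iota$.

Choose a rigid $\Theta$ and an embedding $\iota$ with $\iota_\#$ onto. By
lemma~\ref{kernel}, $(\beta\iota)_\#=\theta\,\iota_\#$ for an injective
homomorphism $\theta:\pi\to\pi'$. We claim that $\theta$ is onto. Extend
$\beta\iota$ to an embedding of a larger rigid graph $\Theta^+$ that is onto on
fundamental groups, and write its class as $\beta\iota^+$. By
lemma~\ref{beta}, $\iota^+$ restricts to the class $\iota$. Hence $\pi_1\Theta$
maps onto $\pi_1\Theta^+/N(\iota^+)$. By lemma~\ref{kernel}, this quotient is
$\pi_1\Theta^+/N(\beta\iota^+)\cong\pi'$, which proves the claim.

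Next let $\phi\in\Aut(\pi)$. By lemmas~\ref{unknot} and~\ref{rigid}, there is
an embedded rigid graph $\iota^+:\Theta^+\to\Sigma$ that contains two disjoint
copies $j_1,j_2$ of $\Theta$ such that, up to conjugation,
\begin{equation}
(\iota^+j_1)_\#=\iota_\#,\qquad(\iota^+j_2)_\#=\phi\,\iota_\# .
\end{equation}
The previous paragraph applies to $\iota^+$ and gives
$(\beta\iota^+)_\#=\theta^+\iota^+_\#$ for an isomorphism $\theta^+$.
Restricting along $j_1$ shows that $\theta^+\in\tilde\Lambda'\theta$, since
$\iota_\#$ is onto. For the same reason,
\begin{align}
\phi\in\tilde\Lambda
&\iff \iota^+j_1=\iota^+j_2\ \text{ in }\X(\Theta)\nonumber\\
&\iff (\beta\iota^+)j_1=(\beta\iota^+)j_2\ \text{ in }\X'(\Theta)\nonumber\\
&\iff \theta^+\phi\in\tilde\Lambda'\theta^+
\iff \theta\phi\theta^{-1}\in\tilde\Lambda' .
\end{align}
So $\theta$ carries $\Lambda$ onto $\Lambda'$. $\Box$

The proof that (c) implies (a) used the unitarity of $W$ only to say that the
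non-zero numbers $z_\iota$ are phases. Models with different pairs therefore
remain inequivalent for every choice of the normalization of (\ref{avg}) in
each sector.

\section{Changing the PL structure}
\label{change}

We now fix a topological manifold and vary its PL structure. There are two
general situations in which $\Lambda$ cannot change.

\begin{theorem}\label{indep}
(i) For $D=\HPL^0(\Sigma)$, the model is independent of the PL structure up to
physical equivalence, in every dimension. If $d\ge4$, it depends only on $\pi$,
even up to kinematical equivalence.

(ii) All simply connected manifolds of dimension at least four give
kinematically equivalent models, for all choices of $D$. Their physical Hilbert
space is the completion of $\bigoplus_\Theta C^\circ(\Theta)^{\Aut(\Theta)}$,
where $\Theta$ runs over the homeomorphism types of finite graphs.
\end{theorem}
\pf For $d\le3$ any two PL structures are PL homeomorphic \cite{Moise}. For
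$d\ge4$ the group $\Lambda$ is trivial in both situations, and
theorem~\ref{kinthm} applies. If $\pi$ is trivial, lemma~\ref{unknot} shows
that each shape $\Theta$ has one knot-class, with $\mathrm{GS}=\Aut(\Theta)$.
$\Box$

From here on $D=\HPL(\Sigma)$, as in \cite{Z1}. By theorem~\ref{main} we need
not specify which kind of equivalence is meant.

\subsection{Five and more dimensions}

Two classical results are needed, both for $d\ge5$. First, the PL structures on
a closed topological manifold that admits one are classified up to isotopy by
$H^3(\Sigma;\Z_2)$ \cite[Essay IV]{KS}. Second, consider homotopy equivalences
$f:M\to T^d$ from closed PL manifolds, modulo PL homeomorphisms that commute
with them up to homotopy. Their classes are in $GL_d(\Z)$-equivariant bijection
with $H^3(T^d;\Z_2)$, the identity of $T^d$ corresponding to zero. Every such
$M$ is homeomorphic to $T^d$ \cite{tori}.

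A matrix $A$ is induced by a PL homeomorphism of $M$ precisely when $Af$ and
$f$ lie in the same class. So if $M$ corresponds to $\xi\in H^3(T^d;\Z_2)$,
then $\Lambda$ is the stabilizer of $\xi$ in $GL_d(\Z)$.

\begin{theorem}\label{high}
A closed topological manifold of dimension $d\ge5$ carries at most
$|H^3(\Sigma;\Z_2)|$ inequivalent models. The torus $T^d$ carries at least two.
The torus $T^5$ carries exactly three, and its model determines its PL
structure up to PL homeomorphism.
\end{theorem}
\pf The bound follows from the first result. The index of $\Lambda$ in
$GL_d(\Z)$ is an invariant of the pair, and it equals the size of the orbit of
$\xi$. It is one for $\xi=0$. It is larger for $\xi=x_1x_2x_3$, where the $x_i$
are the standard generators of $H^1(T^d;\Z_2)$.

For $d=5$, Poincar\'e duality identifies $H^3(T^5;\Z_2)$ with the bivectors
over $\Z_2^5$, and $GL_5(\Z)$ maps onto $GL_5(\Z_2)$. There are three orbits,
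formed by the bivectors of rank $0$, $2$ and $4$. Those of rank $2$ correspond
to the planes in $\Z_2^5$, which number $31\cdot15/3=155$. The three indices
are thus $1$, $155$ and $2^{10}-156=868$. $\Box$

The difference already shows in single Wilson loops. On the standard torus, all
loops with primitive homology class lie in one sector. For $\xi=x_1x_2x_3$, the
loops along the first and fourth axes lie in different sectors, because the
contraction of $\xi$ with the loop vanishes only for the fourth.

\subsection{Four dimensions}

Here the bound of theorem~\ref{high} fails. Let $F_3$ be the free group on
$a_1,a_2,b$, and let $A=\langle a_1,a_2\rangle$. For $n\ge1$ put
\begin{equation}\label{words}
w_n=a_1^na_2^n,\qquad u=b\,w_n\,b^{-1},\qquad
(c_1,\dots,c_5)=(a_1,\ a_2,\ a_1a_2,\ a_1u,\ a_2u).
\end{equation}
Let $\tau_n$ be the automorphism that fixes $A$ and sends $b$ to $bw_n$. It
fixes every $c_j$. The geometric input is the following lemma, whose proof is
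the subject of the appendix.

\begin{lemma}\label{four}
There are integers $k_\pm$ and closed PL four-manifolds $X_1,X_2,\dots$, all
homeomorphic to
\begin{equation}\label{top}
\#_3(S^1\times S^3)\ \#\ k_+\CP\ \#\ k_-\CPb ,
\end{equation}
with identifications $\pi_1(X_n)=F_3$ such that
\begin{enumerate}
\item[(i)] $\tau_n\in\tilde\Lambda(X_n)$;
\item[(ii)] every $\phi\in\tilde\Lambda(X_n)$ sends each $c_j$ to a conjugate
of $c_j$ or of $c_j^{-1}$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{infinite}
The topological four-manifold (\ref{top}) carries infinitely many pairwise
inequivalent models. More precisely, $\Lambda(X_n)$ contains the infinite
cyclic group generated by $\tau_n$ with index at most four, and the pairs
$(F_3,\Lambda(X_n))$ are pairwise non-isomorphic.
\end{theorem}
\pf Let $\phi\in\tilde\Lambda(X_n)$. Using $c_1$ and $c_2$, and composing with
an inner automorphism, we may assume that
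\begin{equation}
\phi(a_1)=a_1^{\epsilon_1},\qquad\phi(a_2)=g\,a_2^{\epsilon_2}g^{-1},
\qquad\epsilon_i=\pm1,
\end{equation}
where the reduced word $g$ neither begins with $a_1^{\pm1}$ nor ends with
$a_2^{\pm1}$. Then $\phi(c_3)$ is cyclically reduced, of length $2+2|g|$. So
(ii) forces $g=1$ and $\epsilon_1=\epsilon_2=:\epsilon$. In particular
$\phi(A)=A$.

Write $\phi(b)=g_1\,y\,g_2$, where $g_1,g_2\in A$ and the reduced word $y$
begins and ends with letters $b^{\pm1}$. Every non-zero power of $y$ also
begins and ends with such letters, and is at least as long as $y$. Hence there
is no cancellation in an alternating product of non-trivial elements of $A$ and
non-zero powers of $y$. Since $A$ and $y$ generate $F_3$, the letter $b$ is
such a product. Therefore $y=b^{\epsilon'}$ with $\epsilon'=\pm1$.

The eigenvalues of $\phi$ on $H_1=\Z^3$ are $\epsilon,\epsilon,\epsilon'$. Thus
the elements of $\Lambda(X_n)$ that act unipotently on $H_1$ are those with
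$\epsilon=\epsilon'=1$, and they form a subgroup $U_n$ of index at most four.
For such an element and $i=1,2$, the word $\phi(a_iu)$ is conjugate to
\begin{equation}
(g_1^{-1}a_ig_1)\ b\ (g_2w_ng_2^{-1})\ b^{-1}.
\end{equation}
By (ii) it is conjugate to $(a_i\,b\,w_n\,b^{-1})^{\pm1}$, and the sign is
positive as one sees in $H_1$. Comparing cyclically reduced forms in the free
product $A*\langle b\rangle$, we find that $g_1$ commutes with $a_1$ and $a_2$
and that $g_2$ commutes with $w_n$. So $g_1=1$. Since $w_n$ is not a proper
power, $g_2$ is a power of $w_n$. Together with (i), this shows that $U_n$ is
generated by $\tau_n$.

On $H_1$ the map $\tau_n$ sends $b$ to $b+n(a_1+a_2)$. So $n$ is the largest
integer modulo which all the unipotently acting elements of $\Lambda(X_n)$ act
trivially on $H_1$. This description of $n$ depends only on the isomorphism
class of the pair. Theorem~\ref{main} completes the proof. $\Box$

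\section{Discussion and Comparison}

The independence theorem of \cite{Z1} covers $d\le3$, where it reflects the
uniqueness of the background itself. Above three dimensions the background is
not unique, and theorem~\ref{main} says exactly what survives of it. For the
full homeomorphism group, theorems~\ref{high} and~\ref{infinite} show that the
restriction $d\le3$ is sharp. For the identity component,
theorem~\ref{indep} removes the restriction. All dependence on the PL structure
thus comes from treating large homeomorphisms as gauge.

Spin foam models often work with spin networks on abstract graphs. In three
dimensions this discards knotting information; Bahr has argued, under certain
assumptions, that the dynamics of the EPRL model discards it as well
\cite{Bahr}. By theorem~\ref{indep}, for a simply connected space of higher
dimension the abstract graph Hilbert space is exactly the solution space of the
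diffeomorphism constraint of the PL model. For other spaces the graphs must be
decorated with the data (\ref{X}).

The scope of the two directions should be kept in mind. The equivalences of
theorem~\ref{kinthm} match the variables of the combinatorial model, which are
holonomies and the momenta $X_{v,e}$. They need not be continuous maps of
space, and they make no statement about fluxes through prescribed
hypersurfaces. The inequivalences use the operators that erase edges, since
these relate different sectors to one another. We have not treated a
Hamiltonian constraint. It would be interesting to know whether a dynamics like
the one in \cite{Engle}, carried over to higher dimensions, can distinguish
spaces with the same pair $(\pi,\Lambda)$.

\section*{Appendix}

We prove lemma~\ref{four}. The manifolds will be smooth, and we give them their
Whitehead triangulations. Every diffeomorphism is homotopic to a PL
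homeomorphism, and PL homeomorphic smooth four-manifolds are diffeomorphic
\cite{smoothing}. Write $H=S^2\times S^2$, and let $E(k)$ be the simply
connected elliptic surface without multiple fibers of Euler characteristic
$12k$ and signature $-8k$. We use the following results.

\begin{itemize}
\item[(A)] Two disjoint symplectic tori of equal area and square zero can be
used to form a symplectic sum, whether or not they lie in the same component.
The symplectic form is unchanged away from the tori \cite{Gompf}.

\item[(B)] A regular fiber of $E(k)$ is symplectic and has simply connected
complement. The K3 surface $E(2)$ has a symplectic form with two disjoint
symplectic tori $T'$ and $T''$ of square zero, such that $T'$ has simply
connected complement and $T''$ lies in a nucleus $N$ disjoint from $T'$. The
nucleus is simply connected, its boundary is a homology sphere, and its
intersection form is that of $H$ \cite{Gompf,GM}.

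\item[(C)] For a closed oriented four-manifold $X$ with $b^+>1$, let
$\mathcal{SW}_X\in\Z[H^2(X;\Z)/\text{torsion}]$ be the sum of the
Seiberg--Witten invariants of the spin$^c$ structures, each multiplied by
$e^{c_1}$. Up to sign it is an invariant of the oriented smooth manifold. If
$\omega$ is a symplectic form, then pairing with $[\omega]$ attains its maximum
on the support of $\mathcal{SW}_X$ at a single class, whose coefficient is
$\pm1$ \cite{Taubes}.

\item[(D)] Let $T\subset X$ be a torus of square zero that is non-zero in real
homology, with $b^+(X)>1$. Knot surgery replaces a neighborhood of $T$ by
$S^1\times E_J$, where $E_J$ is the exterior of a knot $J$ and the longitude of
$J$ is glued to the meridian of $T$. Under the natural identification of
cohomology, it multiplies $\mathcal{SW}_X$ by $\pm\Delta_J(e^{2[T]})$, where
$\Delta_J$ is the symmetrized Alexander polynomial \cite{FS}. For this form of
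the statement, without simple connectivity, see \cite{general}.

\item[(E)] If two elements of a free group have the same order in every finite
quotient, then one is conjugate to the other or to its inverse \cite{Klyachko}.

\item[(F)] Two closed oriented smooth four-manifolds with fundamental group
$F_3$, non-spin universal covers and equal signatures become diffeomorphic
after adding suitable numbers of copies of $H$ to each \cite{Kreck}.

\item[(G)] Two compact simply connected oriented smooth four-manifolds with
isometric intersection forms, and with the same boundary, either empty or a
homology sphere, are homeomorphic relative to the boundary \cite{FB}.
\end{itemize}

The proof has four steps.

\medskip
{\em 1. Construction.} We follow Gompf's way of prescribing a fundamental group
\cite{Gompf}. We use graphs of loops as tori, much as in \cite{BK}, so that the
Euler characteristic does not grow with $n$. In this step $u$ is at first a
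free letter.

Let $S$ be a closed oriented surface of genus three. Choose curves
$y_1,y_2,y_3$ whose normal closure in $\pi_1(S)$ has as quotient the free group
on $a_1,a_2,u$. Give $Y=S\times S^1_t\times S^1_s$ a product symplectic form,
with $t,s\in\mathbb{R}/\Z$. A smooth loop $q:S^1_t\to S$ defines a torus
\begin{equation}
T(q)=\{(q(t),t,s)\}\subset Y .
\end{equation}
It has trivial normal bundle, and the symplectic form restricts to
$dt\wedge ds$ on it. Generic loops give disjoint tori.

Fix a disk in $S$ and seven points $x_1,\dots,x_7$ outside it. Choose two
generic families of loops.
\begin{itemize}
\item The loops $q_1,\dots,q_7$ are based at the points $x_j$, avoid the disk,
and move only for $t\in[1/8,3/8]$. Up to conjugation they represent
$a_1$, $a_2$, $a_1a_2$, $a_1u$, $a_2u$, $u$ and $w_n$.
\item The loops $p_0,\dots,p_{10}$ are based at distinct points of the disk,
avoid the $x_j$, and move only for $t\in[5/8,7/8]$. They do not depend on $n$.
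The loop $p_0$ is constant, and $p_1,p_2,p_3$ are freely homotopic to the
$y_i$. The loop $p_{3+j}$ is freely homotopic, in the complement of the seven
points, to a small circle around $x_j$.
\end{itemize}
Sum $Y$ with a suitably scaled K3 surface along each $T(p_i)$, using the torus
$T'$. Single out the nucleus $N$ of the first K3 surface, and blow up a point
of that surface outside $N$. The result is a symplectic manifold $Z$ that does
not depend on $n$. It contains the disjoint symplectic tori $T_j=T(q_j)$. Let
$Z^\circ$ be the complement of thin tubular neighborhoods of the $T_j$.

By van Kampen's theorem, each sum has the sole effect of killing the image of
$\pi_1T(p_i)$, both in $Y$ and in the complement of the $T_j$. The torus
$T(p_0)$ kills the $s$-circle and the $t$-circle over the disk. The other tori
then kill the loops $p_i$, regarded as loops in a fiber
$S\setminus\{x_1,\dots,x_7\}$. These include the meridians of all the $T_j$.
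Therefore
\begin{equation}
\pi_1(Z^\circ)=\pi_1(Z)=\langle a_1,a_2,u\rangle
\end{equation}
is free. On the boundary three-torus of $T_j$, the meridian and the $s$-circle
are contractible in $Z^\circ$, and the $t$-circle represents the $j$-th word
listed above.

Let $V_n$ be the symplectic sum of $Z$ with itself along $T_6$ and $T_7$,
identifying points with equal $(t,s)$. It contains a neck $T^3\times[0,1]$. If
$b$ is a suitable loop through the neck, then
\begin{equation}
\pi_1(V_n)=\langle a_1,a_2,u,b\mid u=b\,w_n\,b^{-1}\rangle=F_3 .
\end{equation}
For an integer $r\ge1$, to be fixed in step 4, let $V_n(r)$ be the symplectic
sum of $V_n$ with $E(2r)$ along $T''\subset N$ and a fiber. Put $V_n(0)=V_n$.
Since $N$ is simply connected, the fundamental group does not change.

Let $\nu_1,\dots,\nu_5$ be distinct primes. Let $J_j$ be the twist knot with
\begin{equation}
\Delta_{J_j}(x)=\nu_jx-(2\nu_j-1)+\nu_jx^{-1}.
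\end{equation}
It can be unknotted by one crossing change. Define $X_n(r)$ by knot surgery on
$V_n(r)$ along $T_1,\dots,T_5$ with these knots. We glue the meridian of $J_j$
to the $s$-circle and the factor $S^1$ to the $t$-circle. A knot group is
normally generated by its meridian, so each knot group maps trivially to
$\pi_1X_n(r)$. Van Kampen's theorem gives $\pi_1X_n(r)=F_3$, with the $j$-th
factor $S^1$ representing $c_j$. The manifold $X_n(r)$ has $b^+>1$ and negative
signature.

\medskip
{\em 2. The twist.} On the neck $T^3\times[0,1]$, translate the $t$-coordinate
by an amount that grows from $0$ to $1$ along the interval. This extends by the
identity to a diffeomorphism of $X_n(r)$. It fixes $a_1$ and $a_2$, and it
inserts one $t$-circle into the loop $b$. So it induces $\tau_n^{\pm1}$, which
proves (i).

\medskip
{\em 3. Finite covers.} Seiberg--Witten invariants of finite covers are a known
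tool for distinguishing smooth structures; see for example \cite{BSS}. We use
them to measure the orders of the $c_j$.

Let $\Pi\subset F_3$ be a normal subgroup of finite index. Let $\tilde X_\Pi$
and $\tilde V_\Pi$ be the corresponding covers of $X_n(r)$ and $V_n(r)$. The
manifold $\tilde V_\Pi$ is symplectic, with $b^+>1$. The preimage of $T_j$ in
it consists of
\begin{equation}\label{mj}
m_j=[F_3:\Pi]\,/\,\mathrm{ord}(c_j\Pi)
\end{equation}
symplectic tori $T_{j,i}$. Since the knot groups map trivially to $F_3$, each
component of the preimage of $S^1\times E_{J_j}$ is again $S^1\times E_{J_j}$.
So $\tilde X_\Pi$ is obtained from $\tilde V_\Pi$ by knot surgery along all the
$T_{j,i}$, and (D) gives
\begin{equation}\label{sw}
\mathcal{SW}_{\tilde X_\Pi}=\pm\,\mathcal{SW}_{\tilde V_\Pi}
\prod_{j=1}^5\prod_{i=1}^{m_j}\Delta_{J_j}\bigl(e^{2[T_{j,i}]}\bigr).
\end{equation}

Consider the coefficients of (\ref{sw}) at the vertices of its Newton polytope,
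the convex hull of its support. The Newton polytope of a product is the
Minkowski sum of those of the factors, and each vertex coefficient is a product
of vertex coefficients of the factors. Hence every vertex coefficient of
(\ref{sw}) is divisible by $\prod_j\nu_j^{m_j}$. The symplectic form is
positive on all the $T_{j,i}$. By (C), the vertex that maximizes the pairing
with it has coefficient exactly $\pm\prod_j\nu_j^{m_j}$. The greatest common
divisor of the vertex coefficients is therefore $\prod_j\nu_j^{m_j}$. Thus the
oriented smooth manifold $\tilde X_\Pi$ determines each $m_j$.

Suppose that a PL homeomorphism of $X_n(r)$ induces $\phi$. It lifts to a PL
homeomorphism $\tilde X_\Pi\to\tilde X_{\phi(\Pi)}$, so these covers are
diffeomorphic. The diffeomorphism preserves orientation, because both
signatures are negative. By (\ref{mj}), $c_j$ has the same order modulo $\Pi$
and modulo $\phi(\Pi)$. In other words, $c_j$ and $\phi^{-1}(c_j)$ have the
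same order modulo $\Pi$. This holds for every $\Pi$, so (E) proves (ii).

\medskip
{\em 4. The homeomorphism type.} We first show that a number of copies of $H$
independent of $n$ makes all the $X_n(0)$ diffeomorphic. The handle arguments
are of the kind introduced by Mandelbaum and by Baykur and Sunukjian
\cite{handles}. Each manifold below has a $\CPb$ summand. So surgery on a
contractible circle adds a copy of $H$, whichever framing is used.

The exterior $E_{J_j}$ arises from the exterior of the unknot by $\pm1$ surgery
on a crossing circle, which preserves the meridian and the longitude. Knot
surgery with the unknot does nothing. Multiply the trace of the surgery on the
crossing circle by $S^1$. We obtain a five-dimensional cobordism, with one
2-handle and one 3-handle, between the manifolds before and after the knot
surgery. Its middle level comes from either end by surgery on a circle that
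lies in a knot exterior. Such a circle is contractible in the four-manifold.
Treating the five knots in turn, we get a diffeomorphism
\begin{equation}\label{st1}
X_n(0)\,\#\,H\cong V_n\,\#\,H .
\end{equation}

Next, attach $T^2\times[-1,1]\times D^2$ to $Z\times I$ along neighborhoods of
$T_6$ and $T_7$. This gives a cobordism from $Z$ to $V_n$. The standard cells
of $T^2$ decompose it into handles of indices $1,2,2,3$. Seen from $V_n$, the
last handle is a 2-handle attached along the meridian of $T_6$, which is
contractible. So the level just below it is $V_n\,\#\,H$. Seen from $Z$, the
1-handle adds $S^1\times S^3$ and the generator $b$. The 2-handle of the
$s$-circle is attached along a contractible loop. The 2-handle of the
$t$-circle is attached along
\begin{equation}
\rho_n=u^{-1}b\,w_n\,b^{-1}\in\langle a_1,a_2,u,b\rangle=F_4 .
\end{equation}
Thus $V_n\,\#\,H$ is the result of surgery on a circle representing $\rho_n$ in
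$Z\,\#\,(S^1\times S^3)\,\#\,H$.

By (F) there is an integer $r\ge1$ such that
\begin{equation}
Z\,\#\,(r-1)H\cong\#_3(S^1\times S^3)\,\#\,M ,
\end{equation}
where $M$ is a connected sum of copies of $\CP$ and $\CPb$. Neither $r$ nor $M$
depends on $n$, because $Z$ does not. The elements $a_1,a_2,b,\rho_n$ form a
basis of $F_4$. Every automorphism of $F_4$ is induced by an orientation
preserving diffeomorphism of $\#_4(S^1\times S^3)$ that fixes a ball \cite{LP},
and homotopic circles in a four-manifold are isotopic. So after a
diffeomorphism the circle $\rho_n$ is the core of one summand $S^1\times S^3$.
Surgery on it, with either framing, removes that summand. With (\ref{st1}) we
obtain
\begin{equation}\label{st2}
X_n(0)\,\#\,rH\cong\#_3(S^1\times S^3)\,\#\,M\,\#\,H .
\end{equation}

Fix this value of $r$ and put $X_n=X_n(r)$. This manifold is obtained from
$X_n(0)$ by replacing $N$ with the sum $N^+$ of $N$ and $E(2r)$. The manifold
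$N^+$ is simply connected and has the same boundary as $N$. Its intersection
form is unimodular and indefinite, of rank $2+24r$ and signature $-16r$. By the
classification of indefinite forms, it is the form of $N\,\#\,rH\,\#\,M_1$.
Here $M_1$ is the sum of $r$ K3 surfaces if the form is even, and is
$3r\,\CP\,\#\,19r\,\CPb$ if it is odd. By (G), $N^+$ is homeomorphic to
$N\,\#\,rH\,\#\,M_1$ relative to the boundary.

Consequently $X_n$ is homeomorphic to $X_n(0)\,\#\,rH\,\#\,M_1$. By (\ref{st2})
this is
\begin{equation}
\#_3(S^1\times S^3)\,\#\,M\,\#\,H\,\#\,M_1 ,
\end{equation}
which does not depend on $n$. The manifold $M\,\#\,H\,\#\,M_1$ is simply
connected and has an odd indefinite form, so by (G) it is homeomorphic to a sum
of copies of $\CP$ and $\CPb$. This gives (\ref{top}). $\Box$

\end{document}
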